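# Two-replica variational approach to the order of the transition in the dilute Bose gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive two inequalities for the exact thermodynamic potential of a continuum Bose gas with a repulsive pair interaction. In three dimensions we prove that, in the critical region, this potential is convex in the condensate density up to an error $o(a^3)$, where $a$ is the scattering length in thermal units. This excludes the first-order transition of Gaussian variational theories, which violates convexity at order $a^3$. In two dimensions we prove that any jump of the density $n$ is at most $Cn(na^2)^{cT/n}$. Across the Kosterlitz-Thouless region the equation of state is therefore continuous to all orders in the coupling $1/|\ln na^2|$.

## I. Introduction

Bogoliubov theory predicts that the dilute three-dimensional Bose gas condenses discontinuously [1], although the transition is believed to be of second order. Bijlsma and Stoof [2] improved a Gaussian variational calculation to the level of the many-body $T$-matrix. They obtained a single-valued equation of state, but a van der Waals loop remained. A complete minimization over Gaussian states again gives a first-order transition [3].

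The difficulty is one of precision. We use units $\hbar=2m=k_B=1$, and in three dimensions also $T=1$. The disputed jump has size $a$, and it is decided by terms of order $a^3$ in the thermodynamic potential. On this scale there is no small parameter [4], and our knowledge comes from field-theoretic arguments and simulations [5]. Rigorously, the free energy near the critical temperature is known to first order in $a$ [6], and the best upper bound has an error larger than $a^2$ [7]. The recent proof of condensation at sufficiently low temperature [8] does not concern the transition.

In two dimensions the calculation of Ref. [2] becomes unstable at $\mu=0$ and does not reach the low-temperature phase. The complete Gaussian minimization produces a quasicondensate that appears discontinuously, with a density of order $T$ [3]. The leading interaction correction to the free energy is known [9], as is a second-order upper bound [10]. These results do not exclude a density jump of order $T$.

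We avoid calculating the thermodynamic potential and compare its values at different parameters instead. Two replicas of the gas obey exact inequalities once they are coupled by a repulsion that acts only in odd partial waves. In two dimensions the energy of this coupling is negligible. In three dimensions it is of order $a^3$, but we show that it is constant across the critical region and so cancels. The main results are Eqs. (12), (22) and (25). They concern the full Hamiltonian in the thermodynamic limit.

Duplicated variables are a classical tool for correlation inequalities [11], and Dunlop used complex combinations of them for plane rotators [12]. Related inequalities exist for quantum lattice models [13]. The new step is the passage to a continuum pair potential, for which the required positivity fails. We also use a unitary dressing with a local particle-number cutoff, similar to that of Ref. [7], and the complex rotations of McBryan and Spencer and of Koma and Tasaki [14].

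The article is organized as follows. Section II derives the replica inequalities. Sections III A and III B apply them in three and two dimensions. Section IV contains our conclusions and states what remains open.

## II. Thermodynamic potential

On a $d$-dimensional torus of side $L$ and volume $V$ we consider

$$
K(\mu,\eta)=\int\psi^\dagger(-\Delta-\mu)\psi+\frac12\iint v(x-y)\,\psi^\dagger_x\psi^\dagger_y\psi_y\psi_x-\eta\int(\psi+\psi^\dagger). \tag{1}
$$

The potential $v$ is radial, continuous and nonnegative, with finite range $R$ and $v(0)>0$. It is thus superstable, and the pressure $p(\mu,\eta)$ has a thermodynamic limit [15]. The pressure is convex, and it is even in $\eta$. We write $p(\mu)=p(\mu,0)$.

The thermodynamic potential per unit volume at condensate density $n_0$ is

$$
\Omega(n_0)=\sup_{\eta\ge0}\,\big[2\eta\sqrt{n_0}-p(\mu,\eta)\big]. \tag{2}
$$

This is the quantity approximated in Ref. [2], now minimized over all states with $\langle\psi\rangle=\sqrt{n_0}$. It is automatically convex in $\sqrt{n_0}$. Convexity in $n_0$ is a stronger property, which fails next to an ordinary first-order transition.

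Take two replicas, with fields $\psi_j$ and Hamiltonians $K^{(j)}=K(\mu_j,\eta_j)$. Define

$$
S(X,r)=\tfrac12\big[\psi_1(X+\tfrac r2)\psi_2(X-\tfrac r2)-\psi_1(X-\tfrac r2)\psi_2(X+\tfrac r2)\big],
$$
$$
W=\int dX\,dr\;v(r)\,S^\dagger S\ \ge0,\qquad \mathcal K_t=K^{(1)}+K^{(2)}+tW,\quad 0\le t\le1. \tag{3}
$$

Let $P_t(\mu_1,\eta_1;\mu_2,\eta_2)$ be the pressure of $\mathcal K_t$. Then $P_0$ is the sum of the two separate pressures.

Regard the replica index as a spin $\tfrac12$. The original interactions act on pairs with parallel spins, and $W$ acts on singlet pairs. At $t=1$ the pair interaction is therefore $v(1-\Pi)$, where $\Pi$ projects onto the remaining triplet state. We change basis by

$$
\psi_1=(\psi_A+i\psi_B)/\sqrt2,\qquad \psi_2=(\psi_A-i\psi_B)/\sqrt2. \tag{4}
$$

That triplet state becomes $(|AA\rangle+|BB\rangle)/\sqrt2$, so $\Pi$ has nonnegative matrix elements. By the Trotter formula, for $\mu_1=\mu_2$ and $\eta_j=0$, the semigroup of $\mathcal K_1$ has a nonnegative kernel in the positions and the labels $A,B$.

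The remaining terms involve

$$
N_1-N_2=i\int(\psi_A^\dagger\psi_B-\psi_B^\dagger\psi_A),\qquad \eta_1\psi_1+\eta_2\psi_2=\eta_+\psi_A+i\eta_-\psi_B, \tag{5}
$$

where $\eta_\pm=(\eta_1\pm\eta_2)/\sqrt2$. These are complex linear combinations of operators that preserve positivity. The Dyson expansion of the partition function is thus a power series in their prefactors, with nonnegative coefficients. Replacing each prefactor by its modulus can only increase the sum. Convergence is ensured by first restricting the total particle number and then removing the restriction.

Under this replacement the source becomes $\eta_+\psi_A+|\eta_-|\psi_B$, for $\eta_j\ge0$. It couples to each replica with modulus $\bar\eta=[(\eta_1^2+\eta_2^2)/2]^{1/2}$. Likewise, $N_1-N_2$ becomes $i\int(\psi_1^\dagger\psi_2-\psi_2^\dagger\psi_1)$. Phases can be removed by separate gauge transformations of the replicas, which leave $W$ invariant. We obtain

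$$
P_1(\mu,\eta_1;\mu,\eta_2)\le P_1(\mu,\bar\eta;\mu,\bar\eta), \tag{6}
$$
$$
P_1(\mu+h,0;\mu-h,0)\le P_J(\mu,h). \tag{7}
$$

Here $P_J$ is the pressure of two replicas at $(\mu,0)$ with the Josephson coupling $-hJ$, where $J=\int(\psi_1^\dagger\psi_2+\psi_2^\dagger\psi_1)$. On the right of Eq. (7) we have also dropped $W\ge0$.

It remains to remove $W$. At $t=0$ the Gibbs state is a product. Let $n_j$, $e_j$ and $\gamma_j(r)$ be the density, kinetic energy density and one-body density matrix of replica $j$. The Gibbs variational principle gives

$$
0\le P_0-P_t\le\frac{\langle W\rangle_0}{V}=\frac12\int v\,(n_1n_2-\gamma_1\gamma_2)\le\frac{n_1e_2+n_2e_1}{4d}\int r^2v. \tag{8}
$$

The last step uses $1-\cos x\le x^2/2$ and the evenness of the momentum distributions. Equations (6)–(8) hold at every temperature, density and volume.

## III. The dilute limit

### A. The three dimensional case

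We set $T=1$ and take the potential $v_a(r)=a^{-2}v(r/a)$, where $v$ has unit scattering length. The dilute limit is $a\to0$. Let $p_c$, $n_c$ and $e_c=3p_c/2$ be the pressure, density and kinetic energy density of the ideal gas at $\mu=0$. We use the theorem of Seiringer and Yin [6], according to which the free energy density at each fixed $n$ is

$$
f(n)=f_{\rm id}(n)+4\pi a\big(2n^2-[n-n_c]_+^2\big)+o(a). \tag{9}
$$

By the critical region we mean any family of parameters with

$$
\mu=16\pi n_ca+o(a),\qquad \eta_j=o(a). \tag{10}
$$

This is much wider than the range $\delta\mu\sim a^2$, $\eta\sim a^{5/2}$ of the Gaussian first-order transition.

Let $\mathbf F_t(\mathbf r)$ be the $p$-wave solution of $(-2\Delta+tv)\mathbf F_t=0$ with $\mathbf F_t-\mathbf r\to0$ at infinity. Put $I_t=\int v\,\mathbf r\cdot\mathbf F_t$ and $\sigma=n_ce_c/6$. We shall prove that, for $\mu_1=\mu_2=\mu$ in the critical region,

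$$
P_0-P_1=\sigma I_1a^3+o(a^3). \tag{11}
$$

The leading term does not depend on the sources. It cancels from Eq. (6), which leaves

$$
\boxed{\,p(\mu,\eta_1)+p(\mu,\eta_2)\le2p\Big(\mu,\sqrt{(\eta_1^2+\eta_2^2)/2}\Big)+o(a^3).\,} \tag{12}
$$

Since the family (10) is arbitrary, the error is uniform for $\eta_j$ below any given bound that is $o(a)$.

For the proof we choose an integer $L\ge1/a$ so large that the pressure differs from its thermodynamic limit by less than $a^4$ for $|\mu|,|\eta|\le1$. Only the limit $a\to0$ then remains.

*The local state.* We first show that the Gibbs state of $\mathcal K_t$ converges locally to two independent critical ideal gases. Let $n$, $e$ and $s$ be its total densities of particles, kinetic energy and entropy.

Fix $0<\delta<1$. Convexity in $\mu$ and the bound $\eta\int(\psi+\psi^\dagger)\le\delta^2aN+\eta^2V/(\delta^2a)$ give the first of the inequalities

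$$
\delta a\,n\le2p(\mu+\delta a+\delta^2a)-P_t+o(a),\qquad P_t\ge2p(\mu)-O(a^3).
$$

For the second, note that $P_t$ is smallest at zero sources. This suffices at $t=0$. For $t>0$ we use Eq. (8), once the case $t=0$ has provided bounds on $n_j$ and $e_j$.

Equation (9) implies $p'(\mu+2\delta a)\le n_c+\delta+o(1)$ and $p(\mu)\ge p_c-o(1)$. As the interactions are positive, we find

$$
\limsup n\le2n_c,\qquad e-s\le-2p_c+o(1). \tag{13}
$$

For $\nu>0$, the variational principle for the ideal dispersion $(1-\delta)k^2+\nu$ gives

$$
(1-\delta)e+\nu n-s\ge-2(1-\delta)^{-3/2}p_c-o(1).
$$

Subtracting this from Eq. (13), and letting $\nu\to0$ and then $\delta\to0$, yields $\limsup e\le2e_c$.

By Eq. (13), the relative entropy per volume with respect to two ideal gases at chemical potential $-\nu$ is at most

$$
2\big[p_{\rm id}(-\nu)-p_c+\nu n_c\big]+o(1)=O(\nu^{3/2})+o(1).
$$

Consider a smeared Hermitian field $X=\psi(f)+\psi^\dagger(f)$, with $f$ a two-component function of compact support. Take a number of order $V$ of translates $X_j$ with disjoint supports. They commute. In the ideal gas they are jointly Gaussian, with a covariance matrix of norm $O(1/\nu)$.

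We apply Gaussian concentration and the entropy inequality to $\sum_j\cos X_j$ and $\sum_j\sin X_j$. Together with translation invariance this gives

$$
\limsup_{a\to0}\big|\langle e^{iX}\rangle-\langle e^{iX}\rangle_{{\rm id},-\nu}\big|^2\le C_f\,\nu^{1/2}.
$$

Letting $\nu\to0$ identifies the limiting characteristic function.

The restrictions of the states to a fixed cube are precompact in trace norm. Indeed, the local particle number plus the Neumann kinetic energy has compact resolvent and bounded expectation. These restrictions therefore converge in trace norm. By lower semicontinuity, also $n_j\to n_c$ and $e_j\to e_c$ for each replica.

*Isolated pairs.* The operator $W$ probes distances of order $a$, which local convergence does not control. We connect these distances to a fixed small length $\ell$ by following pairs that have no third particle nearby.

Let $\varrho$ be a smooth radial probability density supported in $|x|<\ell$. Let $\zeta=\zeta_0^4$, where $\zeta_0\ge0$ is smooth and radial, equals 1 for $|x|\le3\ell$ and vanishes for $|x|\ge4\ell$. Let $\Theta$ be smooth with values in $[0,1]$, with $\Theta(0)=1$ and $\Theta=0$ on $[1,\infty)$. Define

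$$
\theta_X=\int dY\,\varrho(X-Y)\,\Theta\Big(\sum_k\zeta(x_k-Y)\Big),
$$

where $k$ runs over the particles of both replicas other than the pair. This cutoff vanishes if one of them lies within $2\ell$ of $X$. It equals 1 if none lies within $5\ell$.

We call a pair isolated if $|r|<\ell$ and no other particle lies within $2\ell$ of its center. Distinct isolated pairs share no particle, and their centers are at least $3\ell/2$ apart.

Bold test functions below are of the form $\mathbf r$ times a real radial function. Fix a smooth $\boldsymbol\chi$ supported in $\ell/2<|r|<\ell$, equal to $\mathbf r$ times a nonnegative function, with $\int\chi^ir^j=\delta_{ij}$. Write $S_X(\mathbf f)=\int dr\,\mathbf f(r)S(X,r)$. For $\mathbf f$ supported in $|r|<\ell$ define

$$
B[\mathbf f]=\int dX\;S_X(\mathbf f)^\dagger\cdot\theta_X\,S_X(\boldsymbol\chi),\qquad M[\mathbf f]=\frac{{\rm Re}\,\langle B[\mathbf f]\rangle}{V}.
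$$

The operator $B$ acts on isolated pairs only. Its part $B_Q$, with $X$ in a unit cube $Q$, is thus a local operator of norm at most $C_\ell\|\mathbf f\|_2$.

For a translation-invariant state $\Gamma$ put $u(r)=S(X,r)\Gamma^{1/2}$. We use the Hilbert-Schmidt inner product, averaged over $X$. With $u(\mathbf f)=\int\mathbf f\,u$ and $\mathbf b=\theta\,u(\boldsymbol\chi)$ we have

$$
\frac{\langle W\rangle}{V}=\int v_a\,\|u(r)\|^2,\qquad M[\mathbf f]={\rm Re}\,\langle u(\mathbf f),\mathbf b\rangle.
$$

For $\mathbf f$ independent of $a$, local convergence gives

$$
M[\mathbf f]\to\int\mathbf f\cdot\mathbf c,\qquad \mathbf c(r)=\sigma_\ell\,\mathbf r+O(r^3),\qquad \langle b^i,b^j\rangle\to\sigma'_\ell\,\delta_{ij}. \tag{14}
$$

To see the form of $\mathbf c$, recall that the ideal gas is a Gaussian mixture of coherent states with smooth fields $\phi_1,\phi_2$. Let $u_\phi(r)$ be the odd part of $\phi_1(r/2)\phi_2(-r/2)$. Then

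$$
\mathbf c(r)={\rm Re}\,\mathbb E\big[\overline{u_\phi(r)}\;u_\phi(\boldsymbol\chi)\,\langle\theta_0\rangle_\phi\big],
$$

which is smooth, odd and rotation covariant. As $\ell\to0$, dominated convergence shows that $\sigma_\ell$ and $\sigma'_\ell$ both tend to $\mathbb E|\partial_1u_\phi(0)|^2=\sigma$.

*The equation of motion.* Put $H_t=-2\Delta_r+tv_a$. Let $A=-\tfrac12\Delta_X-\sum_k\Delta_k$ be the rest of the kinetic energy. For small $a$ an isolated pair does not interact with the other particles. Their mutual interactions commute with $\theta$, which is symmetric in their positions. Hence, for $\boldsymbol\omega\in H^2$ supported in $|r|<\ell$,

$$
\frac{\langle[\mathcal K_t,B[\boldsymbol\omega]]\rangle}{V}=\langle u(H_t\boldsymbol\omega),\mathbf b\rangle+\big\langle u(\boldsymbol\omega),\,[A,\theta]u(\boldsymbol\chi)-\theta\,u(H_t\boldsymbol\chi)\big\rangle+\text{source terms}.
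$$

Since the $B_Q$ are bounded and local, the source terms are at most $C_\ell(1+n)\,a\|\boldsymbol\omega\|_2$.

To bound the middle term, we use $|\nabla\zeta|^2+|\Delta\zeta|^2\le C_\ell\zeta$. Derivatives of $\Theta$ contribute only where $\sum_k\zeta\le1$. It follows that

$$
|\nabla_X\theta|^2+\sum_k|\nabla_k\theta|^2\le C_\ell,\qquad |A\theta|^2\le C_\ell(1+m),
$$

where $m$ counts the particles within $5\ell$ of $X$. Each particle lies that close to only boundedly many isolated pairs. The second factor in the inner product therefore has squared norm at most $C_\ell(n+e)$.

That factor is supported on isolated pairs. Restricted to them, $u$ has squared $H^1$ norm in $r$ at most $C(n+e)$. Hardy's inequality then bounds the first factor by $C_\ell(n+e)^{1/2}\||r|\boldsymbol\omega\|_2$. Thus

$$
\Big|\frac{{\rm Re}\,\langle[\mathcal K_t,B[\boldsymbol\omega]]\rangle}{V}-M[H_t\boldsymbol\omega]\Big|\le C_\ell(1+n+e)\big(\||r|\boldsymbol\omega\|_2+a\|\boldsymbol\omega\|_2\big). \tag{15}
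$$

Now let $\mathbf g$ be bounded with compact support, and let $\mathbf w$ be the decaying solution of $(-2\Delta+tv)\mathbf w=\mathbf g$. At large distances $\mathbf w$ is exactly a multiple of $\mathbf r/r^3$. Take $\ell_1<\ell$ and a smooth radial cutoff $\kappa$, equal to 1 for $r\le\frac12$ and to 0 for $r\ge1$. We set

$$
\boldsymbol\omega(r)=a\,\mathbf w(r/a)\,\kappa(r/\ell_1),\qquad \mathbf g_a(r)=a^{-1}\mathbf g(r/a).
$$

For small $a$ these functions satisfy

$$
H_t\boldsymbol\omega=\mathbf g_a+a^3\mathbf q,\qquad \|\boldsymbol\omega\|_2\le Ca^{5/2},\qquad \||r|\boldsymbol\omega\|_2\le Ca^3\ell_1^{1/2}. \tag{16}
$$

Here $\mathbf q=O(\ell_1^{-4})$ is independent of $a$ and supported in $\ell_1/2\le r\le\ell_1$. Testing the first equation against $\mathbf F_t(r/a)$ gives $\int\mathbf r\cdot\mathbf q=-\int\mathbf F_t\cdot\mathbf g$. Equation (14) then yields

$$
\lim_{a\to0}M[\mathbf q]=-\sigma_\ell\int\mathbf F_t\cdot\mathbf g+O(\ell_1^2). \tag{17}
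$$

In the Gibbs state of $\mathcal K_t$ the commutator in Eq. (15) has zero expectation. Taking $a\to0$ and then $\ell_1\to0$, we find in that state

$$
a^{-3}M[\mathbf g_a]\to\sigma_\ell\int\mathbf F_t\cdot\mathbf g. \tag{18}
$$

*The lower bound in Eq. (11).* Expand the inequality

$$
\int v_a\,\big\|u(r)-a\,\mathbf F_t(r/a)\cdot\mathbf b\big\|^2\ge0.
$$

Using Eq. (14), and Eq. (18) with $\mathbf g=v\mathbf F_t$, we obtain

$$
\liminf\frac{\langle W\rangle_t}{a^3V}\ge(2\sigma_\ell-\sigma'_\ell)\int v\,|\mathbf F_t|^2. \tag{19}
$$

The number $tI_t$ is the minimum of $2\int|\nabla\mathbf w|^2+t\int v|\mathbf r+\mathbf w|^2$ over decaying $\mathbf w$. Its derivative in $t$ is therefore $\int v|\mathbf F_t|^2$. Moreover $P_0-P_1=\int_0^1dt\,\langle W\rangle_t/V$. Letting $\ell\to0$ in Eq. (19) and applying Fatou's lemma proves the lower bound.

*The upper bound in Eq. (11).* Construct $\boldsymbol\omega$ with $t=1$ and $\mathbf g=-v\mathbf r$, so that $\mathbf w=\mathbf F_1-\mathbf r$. Write

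$$
B=B[\boldsymbol\omega],\qquad G=B-B^\dagger,\qquad O=B[H_1\boldsymbol\omega].
$$

Starting from the Gibbs state $\Gamma_0$ of $\mathcal K_0$, define $\Gamma_\tau=e^{\tau G}\Gamma_0e^{-\tau G}$ for $0\le\tau\le1$. These states have the same entropy and density.

The local terms of $G$ have norm $O(a^{5/2})$, so the states also have the same local limit. Equation (15), applied to the kinetic energy alone, gives $|de/d\tau|\le Ca^{1/2}(1+n+e)$. Hence $e$ stays bounded. The differentiation is legitimate because $G$ is bounded on $H^2$ at each particle number.

With $\Gamma_1$ as a trial state for $\mathcal K_1$, Eqs. (8) and (15) give

$$
P_0-P_1\le\sigma I_0a^3+2\int_0^1d\tau\,M_\tau[H_1\boldsymbol\omega]+a^3\big(C_\ell\ell_1^{1/2}+o(1)\big). \tag{20}
$$

At $\tau=0$ we use Eq. (18) with $t=0$ for the term $\mathbf g_a$, and Eq. (17) with $t=1$ for the term $\mathbf q$. This gives

$$
a^{-3}M_0[H_1\boldsymbol\omega]\to-\sigma_\ell(I_0-I_1)+O(\ell_1^2).
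$$

The derivative of $M_\tau[H_1\boldsymbol\omega]$ is $V^{-1}{\rm Re}\,\langle OB-BO-OB^\dagger+B^\dagger O\rangle_\tau$. Only nearby cubes contribute to this commutator.

The functions $a^{-5/2}\boldsymbol\omega$ and $a^{-1/2}H_1\boldsymbol\omega$ are bounded in $L^2$ and tend weakly to zero. Thus $a^{-5/2}B_Q^\dagger$ and $a^{-1/2}O_Q^\dagger$ are bounded and tend strongly to zero. Because the local states converge in trace norm, the first three products contribute $o(a^3)$.

In $B^\dagger O$ there are three kinds of terms. Those in which the two pairs share exactly one particle vanish, since both pairs would have to be isolated. Those with disjoint pairs contain, after division by $a^3$, the overlap of $a^{-5/2}\boldsymbol\omega$ with a fixed vector. They tend strongly to zero at each particle number. Their sum is uniformly bounded, being the difference between the full product and the same-pair terms, so it contributes $o(a^3)$. The same-pair terms give

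$$
\sum_{ij}\langle b^j,b^i\rangle\int\omega^jH_1\omega^i=\sigma'_\ell\,(I_0-I_1)\,a^3+o(a^3).
$$

We insert these limits in Eq. (20), and let $\ell_1\to0$ and then $\ell\to0$. The result is

$$
\limsup\frac{P_0-P_1}{a^3}\le\sigma I_0+2\sigma(I_0-I_1)\int_0^1(\tau-1)\,d\tau=\sigma I_1. \tag{21}
$$

This completes the proof of Eqs. (11) and (12).

*The order of the transition.* Equation (12) says that $y\mapsto p(\mu,\sqrt y)$ is midpoint concave up to some $\epsilon=o(a^3)$. It is then concave up to the same error [16]. To see this, let $D$ be the largest excess of a chord over the graph. Applying Eq. (12) about the point where it is attained, with the nearer end of the chord as one argument, gives $2D\le D+\epsilon$.

Next we displace the field of the $\eta=0$ Gibbs state by a constant $m$. This trial state gives

$$
p(\mu,\eta)\ge p(\mu)+2\eta m-Ca(m^2+m^4).
$$

With $m=2\sqrt{n_0}$ it shows that the maximizer in Eq. (2) satisfies $\eta\le Ca\sqrt{n_0}$ for $0<n_0\le1$.

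Let $\bar n_0=\lambda n_0+(1-\lambda)n_0'>0$ have maximizer $\eta$, where $0\le\lambda\le1$. In $\Omega(n_0)$ and $\Omega(n_0')$ we use the trial fields $\eta\sqrt{n_0/\bar n_0}$ and $\eta\sqrt{n_0'/\bar n_0}$. Their squares average to $\eta^2$, and they are $o(a)$ if $n_0,n_0'\to0$. We conclude that, *for $\mu$ in the critical region and all $n_0,n_0'=o(1)$,*

$$
\boxed{\,\Omega\big(\lambda n_0+(1-\lambda)n_0'\big)\le\lambda\,\Omega(n_0)+(1-\lambda)\,\Omega(n_0')+o(a^3).\,} \tag{22}
$$

Suppose that at some field $\eta$ the order parameter jumps from $m_-$ to $m_+=o(1)$. Then $\Omega$ is linear in $\sqrt{n_0}$ between these values, with slope $2\eta$. Equation (22) with $\lambda=\frac12$ gives

$$
\eta\,(m_+-m_-)^2/m_+=o(a^3). \tag{23}
$$

In a Bogoliubov-type transition, a normal and a condensed minimum exchange stability. Their coexistence extends to fields $\eta\sim a^{5/2}$, with $m_+-m_-\sim m_+\sim a^{1/2}$. Equation (23) excludes this for the exact gas.

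There is also a direct consequence for the normal phase. Suppose that at $\mu$ there is a phase with density $n$ and condensate density $n_0>0$, meaning that $(n,2\sqrt{n_0})$ is a subgradient of $p$ at $(\mu,0)$. Let the density at $\mu-\delta\mu$ be at least $n-\Delta n$, with $\delta\mu,\Delta n>0$. By convexity,

$$
p(\mu-\delta\mu,\eta)-p(\mu-\delta\mu)\ge2\sqrt{n_0}\,\eta-\delta\mu\,\Delta n.
$$

We use this at $\eta_*=\delta\mu\,\Delta n/\sqrt{n_0}$ and apply concavity in $\eta^2$. If $\delta\mu$ and $\eta_*$ are $o(a)$, then

$$
p(\mu-\delta\mu,\eta)-p(\mu-\delta\mu)\ge\frac{n_0}{\Delta n}\,\frac{\eta^2}{\delta\mu}-o(a^3),\qquad 0\le\eta\le\eta_*. \tag{24}
$$

If $n_0$ and $\Delta n$ were of order $a$, as in Bogoliubov theory, the normal phase would thus have a susceptibility at least of order $1/\delta\mu$. This holds with $\delta\mu$ and $\eta$ equal to arbitrarily small fixed multiples of $a^2$ and $a^{5/2}$, subject to $\eta\le\eta_*$. A jump of that size cannot occur from a phase whose susceptibility stays bounded on the critical scale.

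### B. The two dimensional case

We now keep $v$ fixed, with scattering length $a$, and set $\eta=0$. Positive constants $c$ and $C$ depend only on $v$. Let $n\ge T$ be a reference density, and put $Y=na^2$ and $g=1/|\ln Y|$. We denote the one-sided derivatives of the pressure by $p'_\pm$.

We shall prove that, *for sufficiently small $Y$ and every $\mu$ with $p'_-(\mu)\le n$,*

$$
\boxed{\,p'_+(\mu+h/2)-p'_-(\mu-h/2)\le C\,n\,Y^{cT/n},\qquad h=n\sqrt Y.\,} \tag{25}
$$

In particular, the right-hand side bounds any jump of the density.

*Preliminary bounds.* By Ref. [9], uniformly for $n\ge T$ as $Y\to0$,

$$
f(n)=f_{\rm id}(n)+4\pi gn^2\big(2-[1-T/T_{KT}]_+^2\big)\big(1+o(1)\big),\qquad T_{KT}=\frac{4\pi n}{\ln(1/g)}.
$$

We need only the consequence $3\pi gn'^2\le f(n')-f_{\rm id}(n')\le9\pi gn'^2$ for $n\le n'\le20n$. Comparing chords of the convex functions $f$ and $f_{\rm id}$ gives

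$$
\mu\le f'_+(n)\le f'_{\rm id}(2n)+36\pi gn,\qquad f'_-(20n)\ge f'_{\rm id}(2n)+64\pi gn.
$$

Put $\mu_*=gn$. At chemical potentials up to $\mu+3\mu_*$ the density is then at most $20n$. The pressure is at most $Cn^2$, because $f'_{\rm id}<0$ and $f\ge f_{\rm id}\ge-\pi T^2/24$. If $T<gn$, the density bound already proves Eq. (25), so we assume $T\ge gn$.

In the same range, a Gibbs state with chemical potential $\mu'$ and density $n'$ has $e-Ts\le\mu'n'$. Comparison with the ideal dispersion $k^2/2+T$ gives $e/2+Tn'-Ts\ge-CT^2$. Hence $e\le Cn^2$.

Equations (7) and (8), together with the convexity of $P_J$ in $h$, now yield

$$
p(\mu+h)+p(\mu-h)-2p(\mu)\le h\,j+Cn^2Y. \tag{26}
$$

Here $j$ is the upper limit of $\langle J\rangle/V$ as $L\to\infty$, in the Gibbs state of $K_J=K^{(1)}+K^{(2)}-hJ$. We must show that phase fluctuations make $j$ small.

*Response to a local potential.* Let $Z_D[U]$ be the partition function of $K_J-\int U\hat n$ in a domain $D$ with Dirichlet conditions, where $\hat n$ is the total density. On the whole torus we omit $D$. The functional $\Phi[U]=\ln(Z[U]/Z[0])$ is convex and increasing.

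Let $Q_r$ be the centered square of side $r$. Put $\xi=C_0\mu_*^{-1/2}$, with $C_0$ a large constant, and $r_0=\xi/g$. We claim that

$$
\limsup_{L\to\infty}\Phi[\mu_*1_{Q_r}]\le C\mu_*nr^2/T\qquad(r\ge r_0). \tag{27}
$$

Two comparisons are needed. First, confining the particles to regions more than $R$ apart bounds a partition function from below by a product.

Second, let $\sum_i\chi_i^2=1$, with $\chi_i$ supported in $D_i$, and put $w=\sum_i|\nabla\chi_i|^2$. Then $Z[U]\le\prod_iZ_{D_i}[U+w]$. This follows by second quantizing the isometry $f\mapsto\oplus_i\chi_if$, as in Ref. [17], and applying the min-max principle. The kinetic localization error is $w$, the operator $J$ localizes exactly, and the discarded interactions are positive.

Applied to periodic arrays of squares, these comparisons bound the Dirichlet partition function $z_r$ of one replica in $Q_r$:

$$
(r-2\xi)^2\,p(\mu'-\mu_*)\le T\ln z_r(\mu')\le(r+\xi)^2\,p(\mu').
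$$

Since $\pm J\le N$ and $h\le\mu_*$, the Josephson term costs at most a further shift by $\mu_*$.

Now choose two localization functions, supported in $Q_{r+2\xi}$ and in the complement $Q_r^c$, with $w\le\frac12\mu_*1_{Q_{r+2\xi}}$. Then

$$
Z[\mu_*1_{Q_r}]\le Z_{Q_{r+2\xi}}[2\mu_*]\;Z_{Q_r^c}[w]\le\frac{Z_{Q_{r+2\xi}}[2\mu_*]}{Z_{Q_{r-2\xi}}[0]}\;Z[w].
$$

By convexity of $\Phi$ it follows that

$$
\Phi[\mu_*1_{Q_r}]\le\tfrac12\Phi[\mu_*1_{Q_{r+2\xi}}]+\frac2T\Big[(r+3\xi)^2p(\mu+3\mu_*)-(r-4\xi)^2p(\mu-2\mu_*)\Big].
$$

The bracket is at most $C(\mu_*nr^2+n^2r\xi)$, and hence at most $C\mu_*nr^2$ for $r\ge r_0$. We iterate until the side reaches $L/2$. The remainder is $O(L^2)$ times a factor exponentially small in $L$. This proves Eq. (27).

*Complex rotation.* Let $r_i=2^ir_0$ for $0\le i\le k$, where $k=\lfloor|\ln Y|/(3\ln8)\rfloor$. Put $\alpha=c_0T/n$, with a small constant $c_0\le1$, and define

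$$
\varphi(x)=\alpha\Big[\ln\frac{r_k}{\max(r_0,2|x|_\infty)}\Big]_+,\qquad O=\int_{Q_{r_0}}\psi_2^\dagger\psi_1,\qquad \lambda=\frac{\alpha\,2^{\alpha k}}{r_0^2}.
$$

All terms of the Dyson series in $\lambda O$ are nonnegative. Keeping only the linear one gives

$$
\frac{\lambda\langle O\rangle}{T}\,Z[0]\le{\rm Tr}\,e^{-(K_J-\lambda O)/T}.
$$

At each particle number we conjugate $K_J-\lambda O$ by $\exp\int\varphi\,\psi_1^\dagger\psi_1$, which leaves the trace unchanged. The result is a sectorial operator $\mathcal A$. Its Hermitian part is at least $K_J-\int U\hat n$, with

$$
U=|\nabla\varphi|^2+h(\cosh\varphi-1)+\alpha r_0^{-2}\,1_{Q_{r_0}}.
$$

We now use $|{\rm Tr}\,e^{-\mathcal A/T}|\le{\rm Tr}\,e^{-{\rm Re}\,\mathcal A/T}$. This inequality follows from the usual semigroup norm bound on each antisymmetric tensor power, together with logarithmic majorization of singular values. We obtain

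$$
\lambda\langle O\rangle/T\le e^{\Phi[U]}. \tag{28}
$$

On $Q_{r_i}\setminus Q_{r_{i-1}}$ we have $|\nabla\varphi|^2\le16\alpha^2/r_i^2$. For small $Y$ we also have $hr_0^2/\alpha\le C\sqrt Y/g^4\le8^{-k}$, so that $h(\cosh\varphi-1)\le\alpha r_k^{-2}1_{Q_{r_k}}$. Therefore

$$
U\le\sum_{i=0}^kd_i\,r_i^{-2}\,1_{Q_{r_i}},\qquad 0\le d_i\le18,\qquad \sum_id_i\le16k\alpha^2+2\alpha.
$$

The weights $d_i/(\mu_*r_i^2)$ sum to less than one. Convexity and Eq. (27) thus give $\Phi[U]\le C(n/T)(k\alpha^2+\alpha)$ as $L\to\infty$, with $C$ independent of $c_0$.

By symmetry $\langle O\rangle=r_0^2\langle J\rangle/2V$. For sufficiently small $c_0$, Eq. (28) now yields

$$
j\le\frac{2T}{\alpha}\,2^{-\alpha k}\,e^{C(n/T)(k\alpha^2+\alpha)}\le Cn\,2^{-\alpha k/2}\le Cn\,Y^{cT/n}. \tag{29}
$$

The left-hand side of Eq. (26) is at least $h/2$ times that of Eq. (25). Since $n^2Y/h=n\sqrt Y$, Eq. (29) proves Eq. (25).

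At temperatures comparable to $T_{KT}$, on either side of it, any density jump therefore satisfies

$$
\frac{\Delta n}{n}\le C\exp\Big(-\frac{c}{g\ln(1/g)}\Big). \tag{30}
$$

More generally, the relative jump is smaller than every power of $g$ whenever $ng^{1-\delta}\le T\le n$, for any fixed $\delta>0$.

## IV. Conclusions

We have obtained information on the order of the transition from inequalities for the exact pressure, without restricting the class of states.

In three dimensions the thermodynamic potential is convex in the condensate density up to $o(a^3)$. The competition between two separated minima found in Gaussian theories is thus an artefact, as Bijlsma and Stoof argued. In two dimensions the equation of state is continuous to all orders in the coupling. This holds through the Kosterlitz-Thouless region and well into the low-temperature regime that their calculation could not describe.

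Neither result is exact continuity at a fixed gas parameter. In two dimensions a jump below the bound (30) remains possible. In three dimensions we have not proved that condensation sets in within the critical region. Nor have we excluded a degenerate jump with a diverging susceptibility, of the kind the ideal gas shows. Hard cores and attractive wells, including the well of the hydrogen triplet potential, lie outside our assumptions.
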